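# Encircling Exceptional Points of Any Order in Spin-Orbit-Coupled Cold Atoms: Exact Transfer Matrix and Band Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the slow encircling of a generic exceptional point of any order $N$ (EP$N$) on a small circular loop. In a basis that approaches the instantaneous eigenbasis as the speed decreases, the propagator is given exactly by dynamical factors multiplied by universal integers. One loop carries $N-1$ bands adiabatically and scatters the remaining band with binomial amplitudes. After $n$ loops, the output is the band whose complex energy, measured from the EP, points closest to the direction $\pi/2\pm\pi\min(n/N,1/2)$. The familiar rule that the most amplified band wins is therefore correct up to $n=N/2$. Beyond that, the output locks to the lowest or highest real energy. We also obtain all singular values and the output of any number of fermions, and we treat loop distortions and noise. A Raman ladder with a single lossy state realizes the model up to $N=6$ in $^{173}$Yb.

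---

A non-Hermitian system driven slowly around an exceptional point (EP) does not simply permute its eigenstates. Almost every input is converted into one mode, which depends on the direction of travel. This has been observed for second-order points in waveguides [1] and in spin-orbit-coupled fermions [2]. Exact two-level solutions explain the conversion [3,4], and its dependence on starting point, speed and noise has been studied in detail [5,6].

Higher-order EPs respond more strongly to perturbations [7], but their encircling is less well understood. Liu *et al.* [8] proposed an EP3 in $^{173}$Yb with two lossy states. They derived its cube-root response and found chiral conversion numerically. Their loop, however, exchanges only two of the three bands. It belongs to the class of driven spins, which reduce to a two-level problem [9].

Loops that permute three bands have been examined in particular devices [10]. A recent study writes the unidirectional $N$-site ring as a differential system in the complex loop parameter and discusses how band dominance obstructs state transfer [11]. For drives with a one-sided spectrum, the quasienergies are those of the averaged Hamiltonian, and repeated cycles can select an extreme level even when no EP is enclosed [12]. A general expansion in the speed predicts that, without noise, the band with the largest accumulated gain wins [13]. To our knowledge, neither the band-resolved propagator nor the output for an arbitrary number of loops has been derived for a generic EP of order three or higher.

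Here we obtain both for every $N$. Several ingredients are borrowed. Binomial Stokes multipliers are classical for the equation $(z\partial_z)^Nu=zu$ [14], and exterior powers of that equation appear in Ref. [15]. Building a basis from rotated copies of one solution goes back to Sibuya [16]. Our estimate along complex paths is the adiabatic theorem for the dominant mode [17]. The new results are the exact transfer matrix for an arbitrary generic EP$N$, Eq. (11), and the selection law, Eqs. (17)–(19).

**Experimental Scheme.** Take $N$ nuclear spin states $|a\rangle$, $a=1,\dots,N$, with $N\le6$ in $^{173}$Yb. We assume that each neighboring pair is coupled by its own Raman tone and that only $|1\rangle$ is lost, for example through the clock transition as in Ref. [8]. Lost atoms do not return, and interactions are neglected. With $\hbar=1$, mass $M$, recoil momentum $q_r$ and $s_a=(N+1)/2-a$,

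$$
H(k)=\sum_{a=1}^N\Big[\frac{(k-2s_aq_r)^2}{2M}-\delta_a\Big]|a\rangle\langle a|+\sum_{a=1}^{N-1}\frac{\Omega_a}{2}\big(|a\rangle\langle a+1|+\mathrm{h.c.}\big)-\frac{i\Gamma}{2}|1\rangle\langle1| . \tag{1}
$$

We choose

$$
\delta_a=\frac{2s_a^2q_r^2}{M},\qquad \Gamma=2N\gamma,\qquad \Omega_a=2\gamma\sqrt{\frac{N^2-a^2}{4a^2-1}} . \tag{2}
$$

Changes of $\delta_1$ and $\Gamma$ add a term $z|1\rangle\langle1|$ with complex $z$. No gain is needed for $|z|\le N\gamma$. At $k=0$ we remove the uniform decay by defining

$$
\mathcal H(z)=H(0)+i\gamma+z|1\rangle\langle1| .
$$

**Exceptional point of order $N$ in dressed bands.** The existence of a chain with one lossy end and a prescribed spectrum is known [18]. We check the choice (2) directly. Let $D_a(E)$ be the characteristic polynomial of the Hermitian part of $H(0)$ restricted to the states $a,\dots,N$. Then $D_2/D_1$ is the continued fraction with partial denominators $E$ and partial numerators $1,-\Omega_1^2/4,-\Omega_2^2/4,\dots$. Compare it, at $u=i\gamma/E$, with Euler's terminating fraction [19]

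$$
\frac{(1+u)^N-(1-u)^N}{(1+u)^N+(1-u)^N}=\cfrac{Nu}{1+\cfrac{(N^2-1)u^2}{3+\cfrac{(N^2-4)u^2}{5+\cdots}}}. \tag{3}
$$

The right side equals $iN\gamma D_2/D_1$. The polynomials $(E+i\gamma)^N\pm(E-i\gamma)^N$ are coprime, so they equal $2D_1$ and $2iN\gamma D_2$, respectively. Expanding the determinant along the first row gives

$$
\det[\lambda-\mathcal H(z)]=\lambda^N-z\,g(\lambda),\qquad g(\lambda)=\frac{\lambda^N-(\lambda-2i\gamma)^N}{2iN\gamma}. \tag{4}
$$

A tridiagonal matrix with nonzero couplings has only one eigenvector per eigenvalue. Hence $\mathcal H(0)$ is a single Jordan block of size $N$.

**Response to a Small Perturbation.** Equation (4) can be solved for any strength of the perturbation:

$$
\lambda=\frac{2i\gamma\,\xi}{\xi-1},\qquad \xi^N=\frac{z}{z-2iN\gamma}. \tag{5}
$$

For small $z$ this gives $\lambda^N\simeq cz$ with $c=(-2i\gamma)^{N-1}/N$. At $N=3$ we have $|c|=4\gamma^2/3$, compared with $\gamma^2/2$ in Ref. [8] at the same decay rate of the degenerate state. A loop around $z=0$ permutes all $N$ bands cyclically.

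**Encircling dynamics.** From now on, $\mathcal H(z)$ may be any $N\times N$ matrix, holomorphic near $z=0$, such that $\mathcal H(0)$ is a nilpotent Jordan block and

$$
\det[-\mathcal H(z)]=-cz+O(z^2),\qquad c\neq0 . \tag{6}
$$

This is what we mean by a generic EP$N$. The state obeys

$$
i\partial_t\psi=[\mathcal H(z(t))+W(t)]\psi,\qquad cz(t)=r^Ne^{i(N\theta_0+\omega t)} . \tag{7}
$$

The term $W(t)=\sum_{|m|\le d}W_me^{im\omega t}$, with fixed $d$ and $\|W_m\|\le\kappa r^N$, describes distortions. Examples are ellipticity, miscalibration, or a small momentum $k$ in Eq. (1). We call the loop *ideal* if $W=0$. Let $U$ be the propagator over one period $T=2\pi/|\omega|$.

It suffices to take $\omega>0$, which is counterclockwise in $z$. Complex conjugation of Eq. (7) reverses the loop and maps each energy $\lambda$ to $-\bar\lambda$.

The initial energies are close to $re^{i\theta_l}$, where $\theta_l=\theta_0+2\pi l/N$. We label the bands so that

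$$
-\pi<\theta_0<\dots<\theta_{N-1}\le\pi .
$$

In a Jordan basis, $\mathcal H(0)=J$ has ones on the superdiagonal, and Eq. (6) says that $\mathcal H'(0)_{N1}=c$. Rescale this basis by $\mathrm{diag}(1,r,\dots,r^{N-1})$. Norms of states and propagators below refer to the rescaled basis. With

$$
h=\omega/r,\qquad w=i(N\theta_0+\omega t),\qquad x=e^{w/N},
$$

Eq. (7) becomes

$$
h\,\partial_w\psi=-A(w)\psi,\qquad A(w)=J+e^wE_{N1}+B(w), \tag{8}
$$

where $E_{N1}$ is the lower-left matrix unit. The passage from $\mathcal H+W$ to $A$ multiplies the entry $(a,a')$ by $r^{a'-a-1}$. Therefore $B=O(r+\kappa)$ on any fixed vertical strip. It is holomorphic and has period $2\pi i$.

Put $\beta=\pi/2N$ and $R=1/\sin\beta$. Let $b=O(r+\kappa)$ bound $\|B\|$ on the strip $1/(2R)<|x|<3R$. For small $b$, the matrix $A$ has a simple holomorphic eigenvalue $\Lambda(w)=x+O(b)$ on this strip. By periodicity, its full spectrum is $\Lambda_j(w)=\Lambda(w+2\pi ij)$, $j=0,\dots,N-1$.

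Let $v(w)$ be the parallel-transported eigenvector for $\Lambda$, meaning that $v'$ has no component along $v$ in the eigenbasis. Let $S$ be a primitive of $\Lambda$. On bounded sets we can normalize them so that

$$
v=x^{-(N-1)/2}(1,x,\dots,x^{N-1})^T+O(b),\qquad S=Nx+O(b). \tag{9}
$$

For integer $l$, write $w_l=iN\theta_l$, $v_l=v(w_l)$ and $S_l=S(w_l)$. The usual dynamical factor of band $l$ over $n$ loops is

$$
\exp\Big(-i\int_0^{nT}\lambda\,dt\Big)=e^{(S_l-S_{l+n})/h}. \tag{10}
$$

*Result 1. There are constants $b_0,h_0,C>0$, depending only on $N$, with the following property. For $b\le b_0$, $h\le h_0$ and every starting point, there is a basis $\chi_0,\dots,\chi_{N-1}$ with $\|\chi_l-v_l\|\le Ch$ in which, for every $n\ge1$,*

$$
U^n\chi_l=\sum_{j=0}^{N-1}L_j(n+l)\,e^{(S_l-S_j)/h}\,\chi_j . \tag{11}
$$

*Here $\sum_jL_j(m)X^j$ is the remainder of $X^m$ on division by $\det(X-U)$. For the ideal loop,*

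$$
\det(X-U)=(X-1)^N,\qquad L_j(m)=\prod_{\substack{j'=0\\ j'\ne j}}^{N-1}\frac{m-j'}{j-j'} . \tag{12}
$$

Equation (11) has no error term. This is essential, because its entries differ by exponentially large factors. We prove it in three steps.

*(i) One solution covers all bands.* Let $Y(w)$ be the solution of Eq. (8) that equals $e^{-S/h}v$ at the real point $w=N\ln R$. It is holomorphic on the strip. We claim that

$$
Y(w)=e^{-S(w)/h}\,[v(w)+O(h)]\qquad\text{for } w=iN\theta,\ |\theta|\le\pi . \tag{13}
$$

For $0\le\theta\le\pi$, use the following path in the $x$ plane. The line leaving $R$ in the direction $-e^{-i\beta}$ touches the unit circle from above. Follow it until it meets the ray $e^{i\theta}+se^{i\beta}$, $s\ge0$, and then descend this ray to $e^{i\theta}$.

The ray keeps a distance of at least $\sin\beta$ from the origin. The whole path lies in the closed upper half-plane, satisfies $1/R\le|x|\le2R$, and has length at most $(R+1)/\cos\beta$. For $\theta<0$, use the mirror image.

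In terms of arc length, $dx/ds=-e^{\pm i\beta}$ on each segment. Since $x\,dw=N\,dx$, for $1\le j\le N-1$ we find

$$
\mathrm{Re}\Big[(\Lambda_j-\Lambda_0)\frac{dw}{ds}\Big]=2N\sin\frac{\pi j}{N}\,\sin\Big(\frac{\pi j}{N}\pm\beta\Big)+O(b)\ \ge\ \tau , \tag{14}
$$

where $\tau=N\sin(\pi/N)\sin\beta>0$ and $b_0$ is taken small enough. Thus band $0$ dominates along the entire path.

Let $V$ have columns $v(w+2\pi ij)$, and write $Y=e^{-S/h}Vf$. Then

$$
f'=-h^{-1}\mathrm{diag}(\Lambda_j-\Lambda_0)f-V^{-1}V'f,
$$

with $f=(1,0,\dots,0)^T$ at the start. The matrix $V^{-1}V'$ has zero diagonal. By Eq. (9) and Cauchy's estimate, it is bounded on all the paths by a constant depending only on $N$. With $f_\perp=(f_1,\dots,f_{N-1})$, Eq. (14) gives

$$
\frac{d\|f\|}{ds}\le C\|f\|,\qquad \frac{d\|f_\perp\|}{ds}\le-\frac{\tau}{h}\|f_\perp\|+C\|f\|,\qquad \Big|\frac{df_0}{ds}\Big|\le C\|f_\perp\| .
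$$

These inequalities give, in turn, $\|f\|=O(1)$, $\|f_\perp\|=O(h)$ and $f_0=1+O(h)$. This proves Eq. (13).

*(ii) A loop shifts the copies of this solution.* Set $Y_l=Y(w_l)$. Since $A$ is periodic and $w_{l+1}=w_l+2\pi i$, we have $UY_l=Y_{l+1}$ exactly. Define $\chi_l=e^{S_l/h}Y_l$ for $0\le l\le N-1$. Equation (13) gives $\chi_l=v_l+O(h)$, so these vectors form a basis. The Cayley–Hamilton theorem gives

$$
Y_m=U^mY_0=\sum_jL_j(m)Y_j .
$$

Taking $m=n+l$ yields Eq. (11).

*(iii) The characteristic polynomial is known.* One-period propagators along different lines $\mathrm{Re}\,w=\text{const}$ are similar matrices. Indeed, the horizontal segments joining two such lines at the two ends of a period give the same propagator.

For the ideal loop, $A\to J$ as $\mathrm{Re}\,w\to-\infty$. Hence $U$ has the characteristic polynomial of $e^{-2\pi iJ/h}$, which is $(X-1)^N$. Now apply $(X\partial_X)^a$ at $X=1$ to the definition of $L_j$. This gives

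$$
\sum_jL_j(m)\,j^a=m^a,\qquad 0\le a<N . \tag{15}
$$

The unique solution is the set of Lagrange polynomials (12). This completes the proof.

For one ideal loop, the bands $0,\dots,N-2$ each move to the next band with the factor (10). Only band $N-1$, whose energy crosses the negative real axis, is scattered. It reaches band $j$ with the coefficient $(-1)^{N-1-j}\binom Nj$. At $N=2$ this contains the Stokes constant 2 of Ref. [3]. At $N=3$,

$$
U=\begin{pmatrix}0&0&e^{(S_2-S_0)/h}\\ e^{(S_0-S_1)/h}&0&-3e^{(S_2-S_1)/h}\\ 0&e^{(S_1-S_2)/h}&3\end{pmatrix}. \tag{16}
$$

The Hamiltonian enters only through the actions and the basis.

Step (iii) also covers a static offset $W_0$, such as a finite momentum. The polynomial then becomes $\prod_j(X-e^{-iE_jT})$, where the $E_j$ are the eigenvalues of $\mathcal H(0)+W_0$, in line with Ref. [12]. The binomials are replaced by the elementary symmetric functions of the $e^{-iE_jT}$.

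**Band selection after repeated encircling.** Consider $p$ fermions at the same quasimomentum, conditioned on no loss. They evolve with the exterior power $\wedge^pU^n$, and $p=1$ describes a single atom. For a set $Q$ of $p$ bands, let $\chi_Q$ be the Slater determinant of the $\chi_j$ with $j\in Q$. Define

$$
\Theta_n=\frac\pi2+\pi\min\Big(\frac nN,\frac12\Big). \tag{17}
$$

*Result 2. Let $1\le p\le N-1$, and let $Q_*$ consist of the $p$ bands whose angles are closest to $\Theta_n$. Exclude the one starting point on the loop at which this choice is ambiguous. For the ideal loop, there are $C,\Delta>0$ such that, for all sufficiently small $r$ and $h$,*

$$
\wedge^pU^n=\chi_{Q_*}\phi^T+\mathcal E,\qquad \|\mathcal E\|\le Ce^{-\Delta/h}\|\phi\| , \tag{18}
$$

*with a nonzero vector $\phi$. The constants and smallness conditions are uniform in $n\ge N$. For the opposite direction, $\Theta_n$ is replaced by $\pi-\Theta_n$.*

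*The singular values $\sigma_1\ge\dots\ge\sigma_N$ of $U^n$ satisfy*

$$
h\ln\sigma_p=\begin{cases}2N\sin(\pi n/N)\cos(\theta_{(p)}-\Theta_n),& n\le N/2,\\ N\,(y_p-y_{N+1-p}),& n\ge N/2,\end{cases} \tag{19}
$$

*up to $O(r)+O(h\ln(n+1))$. Here $\theta_{(p)}$ is the $p$th closest angle to $\Theta_n$, and $y_1\ge\dots\ge y_N$ are the numbers $\cos\theta_j$ in decreasing order.*

Every input therefore ends in $\chi_{Q_*}$, unless its overlap with $\phi$ is exponentially small.

To prove this, take an input set $P$ and an output set $Q$. By Eqs. (9) and (11), the corresponding element of $\wedge^pU^n$ has modulus

$$
|d_{QP}|\,e^{[N\Phi(Q,P)+O(b)]/h},\qquad \Phi(Q,P)=\sum_{l\in P}\cos\theta_l-\sum_{j\in Q}\cos\theta_j , \tag{20}
$$

where $d_{QP}=\det[L_j(n+l)]_{j\in Q,\,l\in P}$.

Let $m_1,\dots,m_N$ list the bands outside $Q$, followed by the integers $n+l$ with $l\in P$. Cramer's rule, applied first to $Y_m=\sum_jL_j(m)Y_j$ and then to Eq. (15), gives

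$$
d_{QP}=\pm\frac{\det(Y_{m_1},\dots,Y_{m_N})}{\det(Y_0,\dots,Y_{N-1})}=\pm\prod_{a<a'}\frac{m_{a'}-m_a}{a'-a}. \tag{21}
$$

The first equality holds for any loop, and the second for the ideal one. Thus $d_{QP}$ is a nonzero integer exactly when

$$
l\in P\ \text{ and }\ l+n\le N-1\quad\Longrightarrow\quad l+n\in Q . \tag{22}
$$

We call such pairs *allowed*. For $n\ge N$ all pairs are allowed, and every $|d_{QP}|$ lies between two fixed positive multiples of $n^{p(N-p)}$. Ratios of nonzero coefficients are therefore bounded uniformly in $n$. It remains to maximize $\Phi$ over allowed pairs. Put $\alpha=2\pi n/N$.

*Case $n\ge N/2$.* Without the constraint, $\Phi$ is maximized by the bands $P$ with angles in $(-\pi p/N,\pi p/N]$ and the bands $Q$ with angles in $(\pi-\pi p/N,\pi+\pi p/N]$ modulo $2\pi$. This pair is allowed. Indeed, if $l\in P$ and $l+n\le N-1$, then $\alpha\ge\pi$ gives $\pi-\pi p/N<\theta_{l+n}\le\pi$. Hence every allowed maximizer has $Q=Q_*$.

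*Case $n<N/2$.* We first show that every maximizer satisfies $Q=P+n$ modulo $N$. Suppose one does not. With indices read modulo $N$, there is then an $l\in P$ with $l+n\notin Q$, and an $l'\notin P$ with $l'+n\in Q$. Condition (22) forces $l+n\ge N$ as an integer, so $u=\pi-\theta_l$ lies in $[0,\alpha)$.

Replacing $l$ by $l'$ in $P$ keeps the pair allowed. So does replacing $l'+n$ by $l+n$ in $Q$. Maximality therefore requires

$$
\cos\theta_{l'}\le\cos\theta_l,\qquad \cos(\theta_{l'}+\alpha)\le\cos(\theta_l+\alpha).
$$

Add these inequalities with the nonnegative weights $\sin(\alpha-u)$ and $\sin u$, and use the identity

$$
\sin(\alpha-u)\cos\theta+\sin u\cos(\theta+\alpha)=\sin\alpha\cos(\theta+u).
$$

Since $\sin\alpha>0$, we obtain $\cos(\theta_{l'}+u)\le-1$. This forces $l'=l$, a contradiction.

All pairs with $Q=P+n$ modulo $N$ are allowed, and for them

$$
\Phi=2\sin\frac\alpha2\sum_{j\in Q}\cos\Big(\theta_j-\frac\pi2-\frac\alpha2\Big). \tag{23}
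$$

This is maximal exactly at $Q=Q_*$.

In both cases, allowed pairs with $Q\ne Q_*$ fall below the maximum by a fixed gap. For small $b$, Eq. (20) then gives Eq. (18). The maximal values of $\Phi$, together with $\sigma_1\cdots\sigma_p=\|\wedge^pU^n\|$ and $\det U=1$, give Eq. (19). This completes the proof.

A single loop is thus chiral for every starting point but one. The two directions select the two least lossy bands. Each further loop turns the preferred direction by $\pi/N$, until it reaches the real axis. There it stops, and the exponents in Eq. (19) saturate.

Equation (23) is the accumulated gain of the adiabatic bands. Result 2 therefore proves the noiseless rule of Ref. [13] for $n\le N/2$ and shows that this range is sharp. For $N/2<n<N$, that rule points to $\pi/2+\pi n/N$ and picks the wrong band on an interval of starting points. At $n=N$ it predicts no conversion, whereas the true conversion is exponentially strong.

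As an example, take $N=3$ and $(\theta_0,\theta_1,\theta_2)=(-7\pi/12,\pi/12,3\pi/4)$. The gain rule predicts band 2 after one loop, band 0 after two, and no selection after three. In fact the output is band 2 for every $n$. The dominant element is $L_2(n+1)e^{(S_1-S_2)/h}$, so the output amplitudes after successive loops are in the ratio $1:3:6:10:\cdots$.

**Distorted loops and noise.** For $n\le N/2$, Eq. (18) also holds for distorted loops when $\kappa$ is small enough. The required bound on $\kappa$ does not depend on the speed. In particular, the rule holds over a finite window of momenta in Eq. (1).

To see this, note that pairs violating condition (22) still vanish, by the first equality in Eq. (21). The maximizer of $\Phi$ is unique and has $Q_*=P_*+n$ modulo $N$. At $n=N/2$ this follows because the angles come in antipodal pairs.

The set $P_*$ contains the $p$ largest values of $\sin(\theta_l+\alpha/2)$. This function decreases on $N-n\le l\le N-1$. Hence $P_*$ meets that range in an initial segment, of some length $\nu\ge0$. The integers $m_a$ are then $\nu,\dots,\nu+N-1$, and Eq. (21) gives $d_{Q_*P_*}=\pm(\det U)^\nu$. Liouville's formula gives $\det U=e^{-(S_N-S_0)/h}$. The winning element is therefore exactly the product of the factors (10), up to sign, and cannot vanish.

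The competing coefficients are fixed polynomials in the eigenvalues $\mu_j$ of $U$. To bound these, fix a small $\epsilon>0$ and move the contour of step (iii) to $|x|=\epsilon$. After conjugation with $\mathrm{diag}(1,\epsilon,\dots,\epsilon^{N-1})$, we have $\|A\|\le2\epsilon$ on this contour once $r$ and $\kappa$ are small. Hence $|\mu_j|\le e^{4\pi\epsilon/h}$. For small $\epsilon$ this cannot overcome the gap in $\Phi$, which proves the claim.

Broadband noise is more dangerous [6,13]. Add to the ideal loop any perturbation of norm at most $\eta$ in the rescaled basis. The equation for the band amplitudes in real time gives

$$
\|U(t,t')\|\le C_n\exp\int_{t'}^t\max_j\mathrm{Im}\,\lambda_j\,dt'',\qquad 0\le t'\le t\le nT .
$$

For $\eta T\le1$, the Dyson series then bounds the change of $U^n$ by $C_n'\eta Te^{G}$, where

$$
G=\int_0^{nT}\max_j\mathrm{Im}\,\lambda_j\,dt=\frac{n}{h}\Big[2N\sin\frac\pi N+O(r)\Big].
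$$

The single-atom output is therefore unchanged whenever $\eta T\ll\sigma_1e^{-G}$. For one loop this condition reads

$$
\eta T\ll\exp\Big\{-\frac1h\Big[2N\sin\frac\pi N\,\big(1-\cos(\theta_{(1)}-\Theta_1)\big)+O(r)\Big]\Big\}. \tag{24}
$$

One starting point is especially favorable. By Eq. (9), the identity of the least lossy band changes exactly once per loop. If the loop starts at that change, the selected band is the least lossy one throughout, in either direction. Then $\sigma_1$ is of order $e^G$, and $\eta\ll\omega$ suffices for chiral conversion.

**Fast loops and the spin-1 loop.** The many-loop output of the ideal loop can also be found at any speed. The point $z=0$ is a nonresonant regular singularity of Eq. (7), so $U$ is similar to $e^{-i\mathcal H(0)T}$, a single Jordan block. Therefore $U^n/n^{N-1}$ converges to a rank-one map onto the unique periodic solution. This is the Floquet mechanism of Ref. [12].

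For the ladder, eliminating the amplitudes from the lossless end gives $\psi_a\propto D_{a+1}(i\partial_t-i\gamma)\psi_N$ and $(i\partial_t)^N\psi_N=z\,g(i\partial_t)\psi_N$. The zeros of $g$ are $e_a=\gamma[i+\cot(\pi a/N)]$. Inserting a power series in $z$ yields

$$
\psi_N={}_{N-1}F_{N-1}\Big(\frac{e_1}{\omega},\dots,\frac{e_{N-1}}{\omega};1,\dots,1;-\frac z\omega\Big). \tag{25}
$$

This expression holds for any speed and radius.

Finally, the loop of Ref. [8] has the Hamiltonian $(\Omega_R/\sqrt2)\hat S_x-(\tilde\delta+i\tilde\gamma)\hat S_z$ for spin 1. Its propagator is the symmetric square of the spin-1/2 propagator in the same field [9]. That spin-1/2 problem satisfies Eq. (6) with $N=2$. For small loops, Result 2 therefore proves the direction-dependent conversion found numerically in Ref. [8]. It also shows that this conversion is inherited from an EP2. To probe the three-sheeted surface, one should modulate the complex energy of a single state, which leads to Eq. (16).

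**Conclusions.** We have determined the slow dynamics around a generic exceptional point of any order. The propagator consists of dynamical factors and universal integers. One angle, $\Theta_n$, fixes the output for every number of loops and every fermion number. The rule of largest accumulated gain holds for up to $N/2$ loops, where it also tolerates smooth distortions, and selection by real energy takes over afterwards.

Results 1 and 2 concern small, slow loops, and we have not optimized their constants. The noise condition is sufficient, and we do not claim that it is necessary. In a passive atomic gas, the survival probability carries the additional factor $e^{-2\gamma nT}$, which is severe deep in the slow regime. Moderate speeds, described by Eq. (25) after many loops, or classical systems with compensating gain are the natural places for a test.
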